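# A short proof that affine estimators of linear forms are nearly minimax

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juditsky and Nemirovski proved that, in a "good" family of distributions, affine estimators of a linear form over a convex compact set are minimax up to an explicit factor. We prove this at full strength in about one page, without invoking a minimax, duality or separation theorem. Maximizing a single ratio gives the estimator. Evaluating the same ratio on the diagonal gives the constant.

## 1. The theorem

Let $(\Omega,P)$ be a $\sigma$-finite measure space, and let $\mathcal M\subset\mathbb R^m$ be convex and open, or just open in its affine hull. Let $p_\mu$, $\mu\in\mathcal M$, be everywhere positive probability densities. Let $\mathcal F$ be a linear space of measurable functions on $\Omega$ that contains the constants. Its elements are called *affine estimators*. As in [1], we assume that the pair $(\{p_\mu\},\mathcal F)$ is *good*:

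- **(G1)** $\ln(p_\mu/p_\nu)\in\mathcal F$ for all $\mu,\nu\in\mathcal M$.
- **(G2)** For every $\phi\in\mathcal F$, the function $\mu\mapsto\ln\int e^{\phi}p_\mu\,dP$ is finite and concave on $\mathcal M$.

The paper [1] also assumes that $\Omega$ is Polish and $\mathcal F$ is finite-dimensional. We need neither.

Let $X\subset\mathbb R^n$ be nonempty, convex and compact, let $A:X\to\mathcal M$ be affine, and let $g$ be a linear form. We observe $\omega$ with density $p_{A(x)}$ for an unknown $x\in X$, and we estimate $g(x)$. Write $p_x$ for $p_{A(x)}$, and $\mathbb P_x$, $\mathbb E_x$ for the corresponding probability and expectation. The $\varepsilon$-risk of an estimator $T$ is

$$
\operatorname{Risk}(T;\varepsilon)=\inf\Big\{\delta:\ \sup_{x\in X}\mathbb P_x\big(|T-g(x)|>\delta\big)<\varepsilon\Big\}.
$$

Let $\operatorname{Risk}_*(\varepsilon)$ be its infimum over all measurable $T$, and $\operatorname{RiskA}(\varepsilon)$ its infimum over $T\in\mathcal F$. For $0<\varepsilon<1$, both are finite and nonnegative.

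**Theorem.** *Let $0<\varepsilon<1/2$, and define $r>0$ by $e^{-r}=2\sqrt{\varepsilon(1-\varepsilon)}$. For every $R>\operatorname{Risk}_*(\varepsilon)$ there are $u,v\in X$ and $\lambda>0$ such that the affine estimator*

$$
\hat g=\frac{g(u)+g(v)}2+\frac1{2\lambda}\ln\frac{p_u}{p_v} \tag{1}
$$

*satisfies*

$$
\mathbb P_x\big(|\hat g-g(x)|\ge sR\big)\le 2e^{-rs}\qquad\text{for all }x\in X,\ s\ge1. \tag{2}
$$

*Consequently,*

$$
\operatorname{RiskA}(\varepsilon)\le\theta\operatorname{Risk}_*(\varepsilon),
\qquad
\theta=\frac{\ln(2/\varepsilon)}{r}=\frac{2\ln(2/\varepsilon)}{\ln\frac1{4\varepsilon(1-\varepsilon)}}. \tag{3}
$$

The main theorem of [1], Theorem 3.1, is (3) for $0<\varepsilon<1/4$ with the larger factor $2\ln(2/\varepsilon)/\ln\frac1{4\varepsilon}$. (Its printed range includes $\varepsilon=0$, where that factor is undefined.)

## 2. Previous proofs, and what is new

**Previous work.** Donoho [2] proved near-optimality of affine estimators in the Gaussian case. Donoho and Liu [3] related the minimax risk for linear functionals to the Hellinger modulus of continuity. Juditsky and Nemirovski [1] treated all good families by applying the Sion–Kakutani minimax theorem to

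$$
g(x)-g(y)+\alpha\ln\mathbb E_xe^{-\phi/\alpha}+\alpha\ln\mathbb E_ye^{\phi/\alpha}+2\alpha r
$$

and studying the saddle value $2\Phi_*(r)$ as a function of $r$.

Their later treatments [4, 5] keep this construction and extend it to unions of convex sets. The factor in (3) appears in [4, Proposition 3.2], for continuous densities.

For discrete observations, Dattner, Goldenshluger and Juditsky [6] build the estimator from an optimal pair and a Lagrange multiplier. Seshadri and Becker [7] obtain the form (1) for all good families. They use Sion–Kakutani and a further saddle-point argument from [8]. Polyanskiy and Wu [9] prove a quadratic-loss analogue, up to universal constants and under weaker assumptions, again by a minimax theorem.

**What is new.** The contribution is the proof. I do not claim the factor $\theta$ or the form (1) as new. Every earlier proof of the general theorem that I know of goes through the saddle-point problem above. The proof below replaces it by the maximization of one ratio, (6). This simplifies each part of the argument:

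| Task | In [1] | Here |
|---|---|---|
| Find one estimator that works for all $x$ | Check continuity and joint convexity in $(\phi,\alpha)$, then invoke Sion–Kakutani | Maximize the ratio and perturb along a segment |
| Center the estimator | Solve two more maximization problems at an approximate minimizer | Take a midpoint |
| Bound the minimax risk from below | Extract a hard pair from the saddle problem, then use a two-point test | Use the two-point test alone |
| Match the two bounds | Prove that $\Phi_*$ is concave and nonnegative, then rescale | Put $x=y$ in the ratio |

We use the Cauchy–Schwarz and Markov inequalities, Fatou's lemma, and two textbook facts:

- A finite concave function on a relatively open convex subset of Euclidean space is continuous.
- An $L^2$-convergent sequence has an almost everywhere convergent subsequence.

**Borrowed ideas.** All of the following are proved below in the form needed. Inequality (4) appears in the proof of [1, Proposition 3.1]. Step 1 is Le Cam's two-point argument, written with the two-valued test function of [8, §2.2]. Using the likelihood ratio of a Hellinger-extremal pair goes back to Le Cam and Birgé; see the account in [8]. Reading an optimal ratio as a multiplier is standard in fractional programming [10]. The segment argument of Step 3 is a classical device from envelope theorems and saddle-point theory; compare [11, Chapter VI].

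## 3. Proof

For $z=(x,y)\in X\times X$ and a measurable function $\phi$, put

$$
d(z)=\frac{g(x)-g(y)}2,\qquad h(z)=\ln\int\sqrt{p_xp_y}\,dP,\qquad \phi_z=\frac12\ln\frac{p_x}{p_y},
$$

$$
L(z,\phi)=\tfrac12\ln\mathbb E_xe^{-\phi}+\tfrac12\ln\mathbb E_ye^{\phi}.
$$

By (G1), $\phi_z\in\mathcal F$. By (G2), $L(\cdot,\phi)$ is concave for each $\phi\in\mathcal F$. Note that $\mathbb E_xe^{-\phi_z}=\mathbb E_ye^{\phi_z}=e^{h(z)}$. Cauchy–Schwarz, applied to $\sqrt{p_xe^{-\phi}}\cdot\sqrt{p_ye^{\phi}}$, gives

$$
h(z)\le L(z,\phi)\quad\text{for every }\phi,\qquad\text{with equality for }\phi=\phi_z. \tag{4}
$$

So $h=\min_{\phi\in\mathcal F}L(\cdot,\phi)$ is finite and concave. The same argument applies on the whole relatively open set $\mathcal M\times\mathcal M$, so $h$ is continuous. Since $\int(\sqrt{p_x}-\sqrt{p_y})^2dP=2-2e^{h(x,y)}$, the map $x\mapsto\sqrt{p_x}$ is continuous into $L^2(P)$.

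**Step 1: two points.** We show that

$$
d(z)\ge R\quad\Longrightarrow\quad h(z)<-r. \tag{5}
$$

Take an estimator $T$ with $\operatorname{Risk}(T;\varepsilon)<R$. Let $z=(x,y)$ have $d(z)\ge R$, and let $B=\{T\ge(g(x)+g(y))/2\}$. Then $\mathbb P_y(B)<\varepsilon$ and $\mathbb P_x(B^c)<\varepsilon$.

Put $k=\sqrt{(1-\varepsilon)/\varepsilon}>1$, and let $e^\phi$ equal $k$ on $B$ and $1/k$ on $B^c$. Both $\mathbb E_xe^{-\phi}$ and $\mathbb E_ye^{\phi}$ are less than $\varepsilon k+(1-\varepsilon)/k=e^{-r}$. Now (4) gives (5).

**Step 2: the ratio.** The set $K=\{z\in X\times X:h(z)\ge-r\}$ is compact. It contains the diagonal, where $h=d=0$. By (5), $d<R$ on $K$. Hence

$$
\lambda=\max_{z\in K}\frac{h(z)+r}{R-d(z)} \tag{6}
$$

is attained at some $w=(u,v)$, and any diagonal point shows that

$$
\lambda R\ge r. \tag{7}
$$

Define the affine function $\ell(z)=\lambda(R-d(z))-r$. Then $h(w)=\ell(w)$, and $h\le\ell$ wherever $d<R$. On $K$ this inequality is (6), and off $K$ it holds because $h<-r<\ell$.

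**Step 3: a segment.** We show that

$$
L(z,\phi_w)\le\ell(z)\qquad\text{for all }z\in X\times X. \tag{8}
$$

Let $z_t=(1-t)w+tz$. For small $t>0$ we have $d(z_t)<R$. By Step 2, (4) and concavity,

$$
\begin{aligned}
(1-t)\ell(w)+t\,\ell(z)=\ell(z_t)&\ge h(z_t)=L(z_t,\phi_{z_t})\\
&\ge(1-t)L(w,\phi_{z_t})+t\,L(z,\phi_{z_t}).
\end{aligned}
$$

Since $L(w,\phi_{z_t})\ge h(w)=\ell(w)$, it follows that $L(z,\phi_{z_t})\le\ell(z)$.

By $L^2$-continuity and positivity of the densities, $\phi_{z_t}\to\phi_w$ almost everywhere along some sequence $t\downarrow0$. Fatou's lemma, applied to the two expectations in $L$, gives (8).

**Step 4: Markov's inequality.** Put $c=(g(u)+g(v))/2$, so that (1) reads $\hat g=c+\phi_w/\lambda\in\mathcal F$. Apply (8) at $(x,v)$ and at $(u,x)$. Since $\ln\mathbb E_ve^{\phi_w}=\ln\mathbb E_ue^{-\phi_w}=h(w)=\ell(u,v)$, we get

$$
\begin{aligned}
\ln\mathbb E_xe^{-\phi_w}&\le2\ell(x,v)-\ell(u,v)=\lambda R-r-\lambda(g(x)-c),\\
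\ln\mathbb E_xe^{\phi_w}&\le2\ell(u,x)-\ell(u,v)=\lambda R-r+\lambda(g(x)-c).
\end{aligned}
$$

That is, $\mathbb E_xe^{\pm\lambda(\hat g-g(x))}\le e^{\lambda R-r}$. For $s\ge1$, Markov's inequality and (7) give

$$
\mathbb P_x\big(|\hat g-g(x)|\ge sR\big)\le2e^{-r-(s-1)\lambda R}\le2e^{-rs}.
$$

This is (2). Finally, $\theta>1$ because $e^{-r}>\varepsilon/2$. For every $s>\theta$ we have $2e^{-rs}<\varepsilon$, so $\operatorname{Risk}(\hat g;\varepsilon)\le\theta R$. Letting $R\downarrow\operatorname{Risk}_*(\varepsilon)$ proves (3). $\blacksquare$

## 4. Complements

The proof of the theorem is complete. The first two remarks show that it keeps the constructive content of [1]. The third is a by-product.

**The estimator still comes from convex programming.** For $\rho>0$, define

$$
W(\rho)=\max\{d(z):\ z\in X\times X,\ h(z)\ge-\rho\}.
$$

This is a convex program. Condition (5) says exactly that $R>W(r)$, so Step 1 shows that $W(r)\le\operatorname{Risk}_*(\varepsilon)$.

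The derivation of (2) in Steps 2–4 uses nothing about $r>0$ and $R$ except (5). So there is no need to know $\operatorname{Risk}_*(\varepsilon)$: any $R>W(r)$ will do. Problem (6) maximizes a concave function divided by a positive affine one. It reduces, by bisection on $\lambda$, to convex feasibility problems.

**The computable risk bound is the same.** We have

$$
\operatorname{RiskA}(\varepsilon)\le W(\ln(2/\varepsilon))\le\theta\operatorname{Risk}_*(\varepsilon). \tag{9}
$$

For the first inequality, derive (2) with $\ln(2/\varepsilon)$ in place of $r$ and any $R>W(\ln(2/\varepsilon))$. Then let $s\downarrow1$ and $R\downarrow W(\ln(2/\varepsilon))$.

For the second, suppose that $h(x,y)\ge-\ln(2/\varepsilon)=-\theta r$. By concavity, the point $z'=\theta^{-1}(x,y)+(1-\theta^{-1})(y,y)$ has $h(z')\ge-r$. Hence

$$
d(x,y)=\theta\,d(z')\le\theta\,W(r)\le\theta\operatorname{Risk}_*(\varepsilon).
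$$

Proposition 3.1 of [1] states that $\Phi_*=W$, so (9) recovers the bounds of [1, Theorem 3.2(i)]. Several independent observations are covered as in [1], because (G1) and (G2) pass to product densities when $\mathcal F$ consists of the sums $\sum_i\phi_i(\omega_i)$ with $\phi_i\in\mathcal F_i$.

**Quadratic loss.** As noted in [9], a statement like (3) cannot simply be integrated over $\varepsilon$, because the estimator depends on $\varepsilon$. The bound (2) concerns one estimator, so it can be integrated:

$$
\mathbb E_x(\hat g-g(x))^2\le R^2\Big(1+\int_1^\infty4se^{-rs}\,ds\Big)=R^2\Big(1+4e^{-r}\big(r^{-1}+r^{-2}\big)\Big).
$$

For $\varepsilon=1/10$ we have $e^{-r}=3/5$, and the right side is less than $15R^2$. Let $Q_*$ be the minimax mean squared error. Chebyshev's inequality gives $\operatorname{Risk}_*(1/10)^2\le10\,Q_*$. So the minimax mean squared error of affine estimators is at most $150\,Q_*$. For good families, this recovers the constant-factor optimality proved in [9].
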